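\documentclass[10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{palatino}
\usepackage[colorlinks]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thmA}[thm]{Theorem A}
\newtheorem{thmB}[thm]{Theorem B}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{para}[thm]{}

\newcommand{\K}{\mathbb K}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\Aoo}{\mathsf A_\infty}
\newcommand{\Coo}{\mathsf C_\infty}
\newcommand{\QQ}{\mathrm Q}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sym}{\operatorname{Sym}}
\newcommand{\hc}[1]{{#1}^{h\wedge}}
\newcommand{\subsec}[1]{\begin{center}\textbf{#1}\end{center}\nopagebreak}

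\title{Lie, associative and commutative quasi-isomorphism via polar decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Campos, Petersen, Robert-Nicoud and Wierstra proved that, in characteristic zero, the associative quasi-isomorphism type of a commutative dg algebra determines its commutative quasi-isomorphism type, and that the enveloping algebra of a dg Lie algebra determines its homotopy completion. We give one short proof of both theorems, with no finiteness or connectivity hypotheses. An automorphism of a complete tensor algebra whose linear part is the identity factors as an automorphism of the free Lie algebra times the exponential of a derivation transverse to it. If the automorphism intertwines two Lie differentials, then so does its first factor.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\setcounter{section}{-1}
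\section{Introduction}

\begin{para}
Suppose that two commutative differential graded (dg) algebras are joined by a zig-zag of quasi-isomorphisms which passes through noncommutative algebras. Can the detour be avoided? Campos, Petersen, Robert-Nicoud and Wierstra \cite{CPRW} showed that in characteristic zero it can. This note gives a simpler proof of their two main theorems, the first of which reads as follows.
\end{para}

\begin{thmA}
Let $A$ and $B$ be commutative dg algebras over a field of characteristic zero. If a zig-zag of quasi-isomorphisms of associative dg algebras joins $A$ to $B$, then so does a zig-zag of quasi-isomorphisms of commutative dg algebras. This holds both for non-unital and for unital algebras.
\end{thmA}

\begin{para}
The second theorem concerns the universal enveloping algebra $U\g$ of a dg Lie algebra $\g$. Write $\QQ\g$ for the bar-cobar resolution of $\g$, and $\gamma_n$ for the $n$th term of the lower central series. The \emph{homotopy completion} of $\g$ is the dg Lie algebra $\hc\g=\varprojlim \QQ\g/\gamma_n\QQ\g$; see \cite{HH} and \cite[Section 5]{CPRW}.
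\end{para}

\begin{thmB}
Over a field of characteristic zero, let $\g$ and $\h$ be dg Lie algebras such that $U\g$ and $U\h$ are quasi-isomorphic unital dg algebras. Then there is a quasi-isomorphism of dg Lie algebras $\hc\g\to\hc\h$.
\end{thmB}

\begin{para}
The proof also yields, in a few more lines, the application to ordinary Lie algebras given in \cite{CPRW}.
\end{para}

\begin{cor}\label{nilpotent}
In characteristic zero, nilpotent Lie algebras with isomorphic enveloping algebras are isomorphic.
\end{cor}

\begin{para}
The special case of formality is due to Saleh \cite{Saleh}, and \cite{CPRW} credits Lawson with an argument for Theorem A in the non-negatively graded case. The only proof of the general statements known to us is that of \cite{CPRW}, whose method is taken further in \cite{sequel}. Theorem A is false in positive characteristic; see \cite{FMM} and the references there.
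\end{para}

\begin{para}
The proof in \cite{CPRW} goes through deformation theory. It identifies $\infty$-isotopies with gauge equivalences in two convolution Lie algebras, and retracts one of these Lie algebras onto the other using an operadic form of the Poincar\'e--Birkhoff--Witt (PBW) theorem. An induction on three sequences then produces a convergent infinite product of gauges. Theorem B requires a second pass through the argument, for $\infty$-coalgebras, and the unital form of Theorem A rests on a theorem of Lurie \cite[Corollary 5.4.4.7]{HA}. We will need no deformation complexes, gauge groups, operadic bimodules or $\infty$-categories, and both theorems will be instances of a single statement.
\end{para}

\subsec{Outline of the argument}

\begin{para}
Let $T$ be the complete tensor algebra on a space $W$, and let $L\subseteq T$ be the complete free Lie algebra. By the classical PBW theorem, $T=L\oplus M$, where $M$ is spanned by symmetrized products of two or more Lie elements. Both theorems reduce to the following problem: two differentials $d$ and $d'$ preserving $L$ are conjugate by an automorphism $f$ of $T$, and we want them to be conjugate by an automorphism preserving $L$.

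We first forget about the differentials, and write
\[
f=\ell\, e^{m},
\]
where $\ell$ preserves $L$ and $m$ is a derivation sending $W$ into $M$. Then $e^mde^{-m}-d=[m,d]+\cdots$ sends $W$ into $L$, whereas $[m,d]$ sends $W$ into $M$. Comparing lowest order terms gives $[m,d]=0$. So the factor $e^m$ may be dropped, and $\ell$ solves the problem.

Section \ref{sec:tensor} sets up notation and minimal models. Section \ref{sec:polar} carries out the argument just described, and Sections \ref{sec:A} and \ref{sec:B} deduce the two theorems.
\end{para}

\begin{para}
We owe to \cite{CPRW} the insight that the PBW complement is what makes the theorems true, as well as the passage to minimal models and to completed cobar constructions. Lemma \ref{invariance} is a version of the splitting of Harrison cochains from Hochschild cochains \cite{Barr,GS}, \cite[Sections 2--3]{CPRW}. The factorization of $f$ imitates the polar decomposition of a matrix, and the use of an invariant complement to compare conjugacy in a group and in a subgroup goes back to Richardson \cite{Richardson}. The iteration behind \cite[Theorem 1.7]{CPRW} implicitly converges to a factorization of the same kind. Our contribution is to construct the factorization directly, without reference to the differentials, and to observe that compatibility with the differentials is then automatic.
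\end{para}

\subsec{Conventions and standard results}

\begin{para}\label{standard}
The ground field $\K$ has characteristic zero. Complexes are homologically $\mathbf Z$-graded, possibly unbounded and of infinite type, and signs follow the Koszul rule. Algebras need not have units unless we say so; the zero algebra counts as unital. We quote the following standard results.
\begin{enumerate}[(a)]
\item \emph{The PBW theorem} \cite[Appendix B, Theorem 2.3]{Quillen}. For a dg Lie algebra $\g$, symmetrization is a natural isomorphism of complexes $\sym(\g)\to U\g$. In particular, $U$ preserves quasi-isomorphisms.
\item \emph{Ree's theorem} \cite{Ree}, \cite[Section 1.3]{LV}. For a finite-dimensional graded vector space $V$, an element of $(V^*)^{\otimes n}$ is a Lie polynomial if and only if it vanishes on all shuffle products of two nonempty words.
\item \emph{Rectification} \cite[Section 11.4]{LV}. Two associative (resp.\ commutative) dg algebras $A$ and $B$ are joined by a zig-zag of quasi-isomorphisms of such algebras if and only if there is an $\Aoo$-quasi-isomorphism (resp.\ a $\Coo$-quasi-isomorphism) from $A$ to $B$.
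\item \emph{Cofibrant resolutions} \cite{Hinich}, \cite[Section 11.3 and Appendix B]{LV}. The categories of dg Lie algebras, of dg algebras and of unital dg algebras are model categories, with quasi-isomorphisms as weak equivalences and surjections as fibrations. The map $\QQ\g\to\g$ is a cofibrant replacement, and $\QQ\g$ is free as a graded Lie algebra on $s^{-1}\sym^{\geq1}(s\g)$, where $s$ denotes suspension.
\end{enumerate}
\end{para}

\section{Some facts about complete tensor algebras}\label{sec:tensor}

\begin{para}
This section fixes a language, essentially that of \cite{HL}, which covers both theorems. Our spaces of generators $W$ are of two kinds. A \emph{discrete} space is a graded vector space with the discrete topology. A \emph{compact} space is the graded dual $W=V^*$ of a graded vector space, with the topology of pointwise convergence in each degree. In the compact case $W^{\otimes n}$ stands for $(V^{\otimes n})^*$, in which the ordinary tensor power is dense. The continuous linear maps between compact spaces are exactly the transposes of linear maps.

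Theorem A uses compact spaces and Theorem B uses discrete ones. In this section and the next, all spaces of generators are of one fixed kind, and all maps are continuous.
\end{para}

\begin{para}
Let $T(W)=\prod_{n\geq1}W^{\otimes n}$, with concatenation as multiplication. The product is formed degreewise and has the product topology. We call $n$ the \emph{weight}. Let $L(W)\subseteq T(W)$ be the closure of the Lie subalgebra generated by $W$.

A morphism of graded algebras $f\colon T(W)\to T(W')$ is freely determined by its components $f_n\colon W\to W'^{\otimes n}$, and the same goes for a derivation of $T(W)$. We call $f_1$ the \emph{linear part}. We say that a morphism or derivation is \emph{Lie} if it maps $W$, and hence all of $L(W)$, into the Lie subalgebra $L$ of its target. An endomorphism $f$ of $T(W)$ with $f_1=\id$ has the inverse $\sum_{k\geq0}(\id-f)^k$, which is Lie if $f$ is.
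\end{para}

\begin{defn}
A \emph{Lie differential} on $T(W)$ is a Lie derivation $d$ of degree $-1$ with $d^2=0$. It is \emph{minimal} if $d_1=0$. An \emph{equivalence} $(T(W),d)\to(T(W'),d')$ is a morphism of dg algebras whose linear part $(W,d_1)\to(W',d_1')$ is a quasi-isomorphism.
\end{defn}

\begin{para}
The next lemma is the well-known minimal model theorem \cite{Kadeishvili,HL}. We include a proof valid for both kinds of spaces.
\end{para}

\begin{lem}\label{minimal}
For every Lie differential $d$ on $T(W)$ there are a space $H$, a minimal Lie differential on $T(H)$, and Lie equivalences $p\colon T(W)\to T(H)$ and $i\colon T(H)\to T(W)$.
\end{lem}

\begin{proof}
Split $W=H\oplus X\oplus Y$ so that $d_1H=0$ and $d_1\colon X\to Y$ is an isomorphism; in the compact case, dualize such a splitting. The Lie endomorphism which fixes $H\oplus X$ and sends $d_1x$ to $dx$, for $x\in X$, has linear part the identity. After conjugating $d$ by it we may assume that $d=d_1$ on $X$, and hence that $dY=0$.

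Let $p\colon T(W)\to T(H)$ be the projection. Its kernel $J$ is the closed ideal generated by $X\oplus Y$, so $dJ\subseteq J$. Thus $d$ descends to a minimal Lie differential on $T(H)$, and $p$ is a Lie equivalence.

Let $\kappa$ be the derivation of degree $1$ which vanishes on $H\oplus X$ and equals $d_1^{-1}\colon Y\to X$ on $Y$. Then $N=d\kappa+\kappa d$ is a Lie derivation which commutes with $d$ and has image in $J$. The weight-preserving part of $N$ multiplies each word by the number of its letters from $X\oplus Y$, so it is invertible on $J$ and on $J\cap L(W)$. The remainder of $N$ raises weight, so a geometric series shows that $N$ is also invertible on these two spaces. Hence $T(W)=\ker N\oplus J$, and $p$ maps the dg subalgebra $\ker N$ isomorphically onto $T(H)$. The inverse
\[
i(a)=a-(N|_J)^{-1}Na,\qquad a\in T(H)\subseteq T(W),
\]
is Lie, and it is an equivalence because $pi=\id$.
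\end{proof}

\section{A polar decomposition}\label{sec:polar}

\begin{para}\label{pbw}
We come to the main argument, whose outcome is Theorem \ref{main}. Write $T=T(W)$ and $L=L(W)$. Let $M\subseteq T$ be the closed span of the symmetrized products
\[
\sum_{\sigma\in\mathbb S_k}\pm\, x_{\sigma(1)}\cdots x_{\sigma(k)},\qquad k\geq2,\quad x_1,\dots,x_k\in L.
\]
Both $L$ and $M$ are the products of their weight components, and
\[
T=L\oplus M.
\]
For discrete $W$ this is the PBW theorem for the free Lie algebra, applied in each weight. The decomposition is natural in $W$, so the compact case follows by taking the inverse limit over the finite-dimensional quotients of $W$.
\end{para}

\begin{para}
Call a derivation $m$ of $T$ \emph{transverse} if $m(W)\subseteq M$. Since $M$ vanishes in weight one, a transverse derivation raises weight. If it has degree $0$, then $e^m=\sum_{k\geq 0}m^k/k!$ is therefore an automorphism of $T$ with linear part the identity.
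\end{para}

\begin{lem}\label{invariance}
If $m$ is a transverse derivation and $d$ is a Lie derivation, then $[m,d]$ is transverse.
\end{lem}

\begin{proof}
By the Leibniz rule, $d$ takes a symmetrized product of $k$ elements of $L$ to a sum of such products. Hence $dM\subseteq M$. Applied to the Lie derivations $[x,-]$ with $x\in L$, the same observation gives $[L,M]\subseteq M$. The formula $m[x,y]=[mx,y]\pm[x,my]$ now shows that $\{x\in L: mx\in M\}$ is a closed Lie subalgebra. It contains $W$, so $mL\subseteq M$. Thus both $md$ and $dm$ send $W$ into $M$.
\end{proof}

\begin{prop}\label{polar}
Let $f$ be an automorphism of $T$ with linear part the identity.
\begin{enumerate}[(i)]
\item There is a unique factorization $f=\ell\,e^m$ in which $\ell$ is a Lie automorphism and $m$ is a transverse derivation of degree $0$. The linear part of $\ell$ is the identity.
\item If $d$ and $d'$ are Lie derivations with $fd=d'f$, then $\ell d=d'\ell$.
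\end{enumerate}
\end{prop}

\begin{proof}
(i) We must choose the components $m_n\colon W\to M\cap W^{\otimes n}$, for $n\geq2$, so that $\ell=fe^{-m}$ sends $W$ into $L$. We have $\ell_1=\id$, and for $n\geq 2$
\[
\ell_n=r_n-m_n,
\]
where $r_n\colon W\to W^{\otimes n}$ depends only on $f$ and on $m_2,\dots,m_{n-1}$. So there is exactly one solution: recursively, $m_n$ is the $M$-component of $r_n$.

(ii) The hypothesis says that $e^mde^{-m}=\ell^{-1}d'\ell$. Put $u=[m,d]$. Then
\[
\ell^{-1}d'\ell-d\;=\;e^mde^{-m}-d\;=\;u+\frac1{2!}[m,u]+\frac1{3!}[m,[m,u]]+\cdots.
\]
Suppose that $u\neq0$, and let $u_n\colon W\to W^{\otimes n}$ be its first nonzero component. Since $m$ raises weight, all terms on the right after the first send $W$ into weights greater than $n$. So $u_n$ is also the $n$th component of the left-hand side, which is a Lie derivation. Hence $u_n$ takes values in $L$. By Lemma \ref{invariance} it takes values in $M$, contradicting $L\cap M=0$. Therefore $u=0$, and $\ell^{-1}d'\ell=d$.
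\end{proof}

\begin{thm}\label{main}
Let $d$ and $d'$ be Lie differentials on $T(W)$ and $T(W')$. If there is an equivalence $f\colon(T(W),d)\to(T(W'),d')$, then there is a Lie equivalence with the same source and target.
\end{thm}

\begin{proof}
Choose $(H,p,i)$ and $(H',p',i')$ as in Lemma \ref{minimal}. The map $p'fi\colon T(H)\to T(H')$ is an equivalence. Both differentials are minimal, so its linear part is an isomorphism, which we use to identify $H$ with $H'$. By Proposition \ref{polar}, the Lie factor $\ell$ of $p'fi$ is an equivalence. Then $i'\ell p$ is the required Lie equivalence.
\end{proof}

\section{Proof of Theorem A}\label{sec:A}

\begin{para}\label{dictionary}
Theorem A is Theorem \ref{main} applied to duals of bar constructions. For a dg algebra $A$, let $W_A$ be the compact space $(sA)^*$. The dual of the bar construction $\bigoplus_{n\geq1}(sA)^{\otimes n}$ is the dg algebra $(T(W_A),d_A)$. The derivation $d_A$ has two components, the transposes of the differential of $sA$ and of the map $sa\otimes sb\mapsto(-1)^{|a|}s(ab)$. If $A$ is commutative then this last map is graded antisymmetric, so $d_A$ is a Lie differential.

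An $\Aoo$-morphism from $A$ to $B$ is a morphism of dg coalgebras between the bar constructions. By transposition, this is the same as a morphism of dg algebras $T(W_B)\to T(W_A)$, and the $\Aoo$-quasi-isomorphisms correspond to the equivalences. For commutative $A$ and $B$, a $\Coo$-morphism is an $\Aoo$-morphism whose components $(sA)^{\otimes n}\to sB$ vanish on shuffle products \cite[Section 13.1]{LV}. By \S\ref{standard}(b), applied to the finite-dimensional subspaces of $sA$, the annihilator of the shuffle products is $L(W_A)$. So the $\Coo$-quasi-isomorphisms correspond to the Lie equivalences.
\end{para}

\begin{proof}[Proof of Theorem A, non-unital case]
By \S\ref{standard}(c), the given zig-zag yields an $\Aoo$-quasi-isomorphism from $A$ to $B$, that is, an equivalence $T(W_B)\to T(W_A)$. Theorem \ref{main} provides a Lie equivalence, that is, a $\Coo$-quasi-isomorphism from $A$ to $B$. A second application of \S\ref{standard}(c) gives a zig-zag of commutative dg algebras.
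\end{proof}

\begin{para}
The unital case follows from the non-unital one and the next lemma. The lemma is a special case of \cite[Corollary 5.4.4.7]{HA}, but it can be proved by localizing.
\end{para}

\begin{lem}
If two unital commutative dg algebras $A$ and $B$ are joined by a zig-zag of quasi-isomorphisms of commutative dg algebras, then they are joined by one in which all algebras and maps are unital.
\end{lem}

\begin{proof}
Every term $C$ of the zig-zag has unital homology. Let $S$ be the set of cycles of degree $0$ in $C$ which represent the unit. This set is nonempty, central and closed under multiplication. So the fractions $c/t$, with $c\in C$ and $t\in S$, form a commutative dg algebra $\widetilde C=S^{-1}C$, with differential $d(c/t)=(dc)/t$ and unit $t/t$. Localization is exact and $S$ acts on $H(C)$ by the identity, so the map $C\to\widetilde C$, $c\mapsto ct/t$, is a quasi-isomorphism. It is unital if $C$ is unital.

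A quasi-isomorphism $C\to D$ preserves the unit of homology, and so induces a unital quasi-isomorphism $\widetilde C\to\widetilde D$. We obtain a unital zig-zag from $\widetilde A$ to $\widetilde B$, to which we attach $A\to\widetilde A$ and $B\to\widetilde B$.
\end{proof}

\section{Proof of Theorem B}\label{sec:B}

\begin{para}
We now apply Theorem \ref{main} to discrete spaces. Let $V$ and $V'$ be the spaces of free generators of $\QQ\g$ and $\QQ\h$. The augmentation ideal $\overline U\QQ\g$ of $U\QQ\g$ is $\bigoplus_{n\geq1}V^{\otimes n}$. Completing it with respect to weight gives $T(V)$, equipped with a Lie differential $d$. The lower central series of a free Lie algebra is its filtration by weight, so $\hc\g=(L(V),d)$. In the same way $\hc\h=(L(V'),d')$.

The following lemma supplies the hypothesis of Theorem \ref{main}. The change of augmentation in its proof is taken from \cite[Lemma 2.1]{RU} and \cite[Section 4]{CPRW}.
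\end{para}

\begin{lem}\label{equivalence}
If $U\g$ and $U\h$ are quasi-isomorphic unital dg algebras, then there is an equivalence $(T(V),d)\to(T(V'),d')$.
\end{lem}

\begin{proof}
The functors $U$ and $\overline U$ are left adjoint to the forgetful functors from unital and non-unital dg algebras to dg Lie algebras. The functor $R\mapsto R/R^2$, from dg algebras to complexes, is left adjoint to the functor which gives a complex the zero product. All three right adjoints preserve surjections and quasi-isomorphisms. So the three left adjoints preserve cofibrant objects and, by Ken Brown's lemma, quasi-isomorphisms between cofibrant objects.

By \S\ref{standard}(a), the unital dg algebras $U\QQ\g$ and $U\QQ\h$ are quasi-isomorphic. They are cofibrant and fibrant, so there is a single unital quasi-isomorphism $\phi\colon U\QQ\g\to U\QQ\h$. Let $\varepsilon$ be the augmentation of $U\QQ\h$, and let $\chi\colon\QQ\g\to\K$ be the restriction of $\varepsilon\phi$. Since $\chi$ vanishes on brackets and boundaries, $x\mapsto x-\chi(x)1$ extends to an automorphism $\alpha$ of the dg algebra $U\QQ\g$, with inverse given by $x\mapsto x+\chi(x)1$. Now $\varepsilon\phi\alpha$ vanishes on $\QQ\g$, so $\phi\alpha$ restricts to a quasi-isomorphism $\overline U\QQ\g\to\overline U\QQ\h$.

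By the first paragraph, the induced map on indecomposables $(V,d_1)\to(V',d_1')$ is a quasi-isomorphism. The completion of $\overline U\QQ\g\to\overline U\QQ\h$ is therefore an equivalence.
\end{proof}

\begin{proof}[Proof of Theorem B]
Lemma \ref{equivalence} and Theorem \ref{main} give a Lie equivalence, which restricts to a morphism of dg Lie algebras $\psi\colon L(V)\to L(V')$. Filter both sides by weight. By \S\ref{pbw}, the map on the $n$th graded piece is a direct summand of
\[
\psi_1^{\otimes n}\colon(V,d_1)^{\otimes n}\longrightarrow(V',d_1')^{\otimes n},
\]
so it is a quasi-isomorphism by the K\"unneth formula. Thus the cone of $\psi$ has acyclic graded pieces. A cycle in the cone can then be written as a boundary one weight at a time, and the process converges because the filtration is complete. Hence $\psi\colon\hc\g\to\hc\h$ is a quasi-isomorphism.
\end{proof}

\begin{proof}[Proof of Corollary \ref{nilpotent}]
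Since $\psi$ is a quasi-isomorphism on each graded piece, it induces quasi-isomorphisms $\QQ\g/\gamma_n\QQ\g\to\QQ\h/\gamma_n\QQ\h$ for all $n$. When $\g$ is concentrated in degree $0$, the resolution $\QQ\g$ vanishes in negative degrees, so $H_0(\QQ\g/\gamma_n\QQ\g)=\g/\gamma_n\g$. The same holds for $\h$. Hence $\g/\gamma_n\g\cong\h/\gamma_n\h$ for all $n$, and for large $n$ this reads $\g\cong\h$.
\end{proof}

\begin{thebibliography}{CPRW24}

\bibitem[Bar68]{Barr}
M.~Barr, \emph{Harrison homology, Hochschild homology and triples}, J. Algebra \textbf{8} (1968), 314--323.

\bibitem[CPRW22]{sequel}
R.~Campos, D.~Petersen, D.~Robert-Nicoud and F.~Wierstra, \emph{Commutative homotopical algebra embeds into non-commutative homotopical algebra}, arXiv:2211.02387.

\bibitem[CPRW24]{CPRW}
R.~Campos, D.~Petersen, D.~Robert-Nicoud and F.~Wierstra, \emph{Lie, associative and commutative quasi-isomorphism}, Acta Math. \textbf{233} (2024), 195--238; arXiv:1904.03585.

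\bibitem[FMM26]{FMM}
O.~Flynn-Connolly, J.~M. Moreno-Fern\'andez and F.~Muro, \emph{Determinant Massey products}, arXiv:2611.25690.

\bibitem[GS87]{GS}
M.~Gerstenhaber and S.~D. Schack, \emph{A Hodge-type decomposition for commutative algebra cohomology}, J. Pure Appl. Algebra \textbf{48} (1987), 229--247.

\bibitem[HH13]{HH}
J.~E. Harper and K.~Hess, \emph{Homotopy completion and topological Quillen homology of structured ring spectra}, Geom. Topol. \textbf{17} (2013), 1325--1416.

\bibitem[Hin97]{Hinich}
V.~Hinich, \emph{Homological algebra of homotopy algebras}, Comm. Algebra \textbf{25} (1997), 3291--3323.

\bibitem[HL09]{HL}
A.~Hamilton and A.~Lazarev, \emph{Cohomology theories for homotopy algebras and noncommutative geometry}, Algebr. Geom. Topol. \textbf{9} (2009), 1503--1583; arXiv:0707.3937.

\bibitem[Kad80]{Kadeishvili}
T.~V. Kadeishvili, \emph{On the homology theory of fibre spaces}, Russian Math. Surveys \textbf{35} (1980), no.~3, 231--238.

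\bibitem[Lur17]{HA}
J.~Lurie, \emph{Higher Algebra}, 2017.

\bibitem[LV12]{LV}
J.-L. Loday and B.~Vallette, \emph{Algebraic Operads}, Grundlehren Math. Wiss. 346, Springer, 2012.

\bibitem[Qui69]{Quillen}
D.~Quillen, \emph{Rational homotopy theory}, Ann. of Math. (2) \textbf{90} (1969), 205--295.

\bibitem[Ree58]{Ree}
R.~Ree, \emph{Lie elements and an algebra associated with shuffles}, Ann. of Math. (2) \textbf{68} (1958), 210--220.

\bibitem[Ric67]{Richardson}
R.~W. Richardson, \emph{Conjugacy classes in Lie algebras and algebraic groups}, Ann. of Math. (2) \textbf{86} (1967), 1--15.

\bibitem[RU07]{RU}
D.~Riley and H.~Usefi, \emph{The isomorphism problem for universal enveloping algebras of Lie algebras}, Algebr. Represent. Theory \textbf{10} (2007), 517--532.

\bibitem[Sal17]{Saleh}
B.~Saleh, \emph{Noncommutative formality implies commutative and Lie formality}, Algebr. Geom. Topol. \textbf{17} (2017), 2523--2542.

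\end{thebibliography}

\end{document}
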